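# Laser Emission by a Single Pumped Impurity: Threshold, Photon Statistics and Linewidth from the Microscopic Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one impurity ($d$-level atom) in a fermionic host. It is pumped by monochromatic light or by heat, and coupled to a quantized cavity mode which leaks into a thermal radiation field. The dynamics is Hamiltonian, with no Markov, rotating-wave or mean-field approximation. We prove that this system is a laser. The coupling to the host is small but fixed, and the results hold in the good-cavity limit at arbitrarily late times. There is a sharp threshold. Below, at and above it, the photon number has a geometric, a half-Gaussian and a Gaussian law, respectively. Above threshold, all Glauber correlation functions converge to those of a classical wave with constant amplitude and Brownian phase, and the emitted beam is coherent. The linewidth is given by a Green–Kubo formula, which reduces to the Schawlow–Townes–Henry formula at threshold. The proofs rest on a Fokker–Planck equation for the Husimi measure, derived from the unitary dynamics with constants that are uniform in time.

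## 1. Introduction

In this paper we derive the basic properties of laser light from the microscopic dynamics of an impurity, its host, a pump, a cavity mode and the radiation field outside the cavity.

The first stage of laser action was treated by Bru, de Siqueira Pedra and Westrich [1, 2]. They proved that an optically pumped impurity in a thermal host can reach a stable inversion of population, determined by a balance condition. The inclusion of a cavity is stated as an open problem in [1], and light amplification is announced as the next goal in [2]. We solve this problem for a leaky single-mode cavity.

The expected answers are classical. Threshold, photon statistics and linewidth were obtained from rate, Langevin and master equations by Schawlow and Townes [3], Risken [4], Lax [5], Scully and Lamb [6], and Henry [7]. For master equations of one-atom lasers, see Mu and Savage [8] and Gartner [9]. As observed in [9, 10], the transition becomes sharp when the cavity loss and the squared light–matter coupling tend to zero together. We use this scaling and call its parameter $\varepsilon$.

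Mathematical laser theory began with Hepp and Lieb [11]. They take a mean-field limit of infinitely many two-level atoms at fixed time, with singular reservoirs whose energy is unbounded below. Alli and Sewell [12] start from a Markovian version of that model. Fagnola and Mora [13] prove a Hopf bifurcation for a mean-field master equation, whose periodic solutions have no phase diffusion. Bruneau and Pillet [14] prove thermal relaxation of a cavity crossed by a beam of atoms. In the quasi-classical limit of [15], the small system does not act back on the field, so there is no gain. To our knowledge, threshold, photon statistics and linewidth have not previously been derived at large times from a Hamiltonian with thermal reservoirs.

The usual theory of open systems does not apply directly, for two reasons. Above threshold the cavity contains about $\varepsilon^{-1}$ photons, so its effect on the impurity does not vanish with $\varepsilon$. Moreover, the linewidth is of order $\varepsilon^2$, far below the error made in replacing the host by a Lindbladian.

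We therefore keep the reservoirs. The impurity and the reservoirs together form a fast system, and the cavity amplitude is a slow variable. Unitarity shows that the incoming parts of the reservoirs stay close to equilibrium forever, whatever the cavity does. Hence the true state is, at all times, a bounded functional on a space where the fast dynamics is exponentially stable. This space is a Heisenberg-picture form of the complex translation of Jakšić and Pillet [16], which is also used in [2]. On it we apply the perturbed test function method [17]. We also use Davies' weak coupling argument [18], Spohn's relaxation criterion [19] and the isochrons of a limit cycle [20].

Our limit theorems hold along all times $t_\varepsilon\gg\varepsilon^{-2}$, however large. We do not assert convergence to a unique state at fixed $\varepsilon$.

Section 2 defines the model and Section 3 states the results. Section 4 derives the Fokker–Planck equation, and Section 5 deduces the large-time behavior from it. Section 6 is an appendix containing three deferred proofs.

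**Notation 1.1 (Constants).** The letters $C,c$ stand for positive constants that may change from line to line. They never depend on $\varepsilon$ or on time. We write $X^\#$ for $X$ or $X^*$, and $\partial,\bar\partial$ for the derivatives in $\alpha,\bar\alpha\in\mathbb C$. Throughout, $I:=|\alpha|^2$.

## 2. The host–impurity–cavity microscopic model

### 2.1 The host and the exterior field as thermal reservoirs

The host is a free Fermi gas on $L^2(\mathbb R_+;\mathbb C^m)$, with channels $\ell=1,\dots,m$. The exterior radiation is a free Bose gas on $L^2(\mathbb R_+)$, labeled $\ell=0$. The one-particle Hamiltonians are multiplication by $E\ge0$. Channel $\ell$ is initially in equilibrium at inverse temperature $\beta_\ell\in(0,\infty)$.

For real form factors $f_\ell$, let $\Phi_\ell:=a_\ell(f_\ell)+a_\ell^*(f_\ell)$, and let $\Phi_\ell(t)$ be its free evolution.

**Assumption 1 (Analyticity).** There are $\delta>0$ and functions $g_\ell$ on $\mathbb R$ with
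$$|g_\ell(E)|^2=\frac{f_\ell(|E|)^2}{|1\pm e^{-\beta_\ell E}|}\qquad(+\text{ for }\ell\ge1,\ -\text{ for }\ell=0),$$
such that $k_\ell(x):=(2\pi)^{-1/2}\int e^{-iEx}g_\ell(E)\,dE$ satisfies $e^{2\delta|x|}k_\ell\in L^2(\mathbb R)$.

Examples are $f_\ell=e^{-E^2}$ for $\ell\geq1$ and $f_0=\sqrt E\,e^{-E^2}$. The correlation functions $c_\ell(t):=\langle\Phi_\ell(t)\Phi_\ell\rangle$ are then $O(e^{-2\delta|t|})$, and
$$\hat c_\ell(E):=\int e^{iEt}c_\ell(t)\,dt=2\pi|g_\ell(E)|^2 .$$

### 2.2 The impurity and the pump

The impurity has Hamiltonian $H_{\rm at}=\sum_jE_j|j\rangle\langle j|$ on $\mathbb C^d$, with $E_1<\dots<E_d$. We fix lasing levels $1<l<u<d$. The pump and cavity frequencies are
$$\varpi:=E_d-E_1,\qquad\omega:=E_u-E_l .$$
Self-adjoint matrices $H_{\rm p}$, $D$ and $Q_\ell$ couple the impurity to the pump, the cavity and the host, respectively.

**Assumption 2 (Non-resonance).** The numbers $E_j-E_k$, $j\ne k$, are distinct. The vector $\Omega:=(\omega,\varpi)$ is Diophantine: $|n\cdot\Omega|\ge c|n|^{-C}$ for $n\in\mathbb Z^2\setminus\{0\}$.

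This holds for almost all level energies.

**Assumption 3 (Irreducibility).** The rates
$$w_{jk}:=\sum_{\ell\ge1}\hat c_\ell(E_k-E_j)\,|(Q_\ell)_{jk}|^2$$
for the transitions $k\to j$, $j\ne k$, define an irreducible Markov chain.

The Davies generator of the host [18] acts on populations through these rates. It multiplies each coherence $|j\rangle\langle k|$ by a number $-\zeta_{jk}$. Here $\operatorname{Re}\zeta_{jk}>0$ is a decoherence rate and $\operatorname{Im}\zeta_{jk}$ is a Lamb shift.

### 2.3 The leaky cavity and the coupled dynamics

The cavity mode has Hamiltonian $\omega a^*a$. With $H_{\mathcal R}$ the free energy of the reservoirs, the full Hamiltonian is
$$H(t)=H_{\rm at}+H_{\mathcal R}+\omega a^*a+\lambda^2\eta\cos(\varpi t)H_{\rm p}+\lambda\sum_{\ell\ge1}Q_\ell\Phi_\ell+\sqrt\varepsilon\,(a+a^*)(\lambda^2D+\lambda\Phi_0).\tag{2.1}$$
The pump is moderate in the sense of [1]. The term containing $\Phi_0$ describes the output mirror. We assume
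$$\kappa:=\tfrac12\big(\hat c_0(\omega)-\hat c_0(-\omega)\big)=\pi f_0(\omega)^2>0 .$$
To leading order, the photon loss rate of the cavity is $\kappa_{\rm cav}:=2\varepsilon\lambda^2\kappa$.

Set $A:=\sqrt\varepsilon\,a$ and $J(t):=\lambda^2D+\lambda\Phi_0(t)$. We work in the thermal representation of the reservoirs and in the interaction picture with respect to $H_{\mathcal R}+\omega a^*a$. The propagator $U(t,s)$ is generated by
$$H_{\rm at}+\lambda^2\eta\cos(\varpi t)H_{\rm p}+\lambda\sum_{\ell\ge1}Q_\ell\Phi_\ell(t)+(e^{-i\omega t}A+e^{i\omega t}A^*)J(t).\tag{2.2}$$
This operator is at most quadratic in the bosonic variables and bounded in the others. By the standard commutator argument, $U(t,s)$ exists and preserves the domains of all powers of the boson number.

Initially the impurity is in an arbitrary state, the cavity is empty, and the reservoirs are in their equilibrium states. We write $\langle\cdot\rangle$ for this product state and $U(t):=U(t,0)$.

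## 3. Threshold, photon statistics and coherence

### 3.1 Gain and noise

The coefficients in our results are properties of the *classically driven system*, obtained from (2.2) by replacing $A$ with a number $\alpha$. Let $U_\alpha$ be its propagator and set $Z_\alpha(t):=-ie^{i\omega t}U_\alpha(t)^*J(t)U_\alpha(t)$. Define
$$v(\alpha):=\lim_{T\to\infty}\frac1T\int_0^T\langle Z_\alpha(t)\rangle\,dt=:\alpha\big(\gamma(I)-i\nu(I)\big),\tag{3.1}$$
$$S(\alpha,\xi):=\lim_{T\to\infty}\frac1{2T}\operatorname{Var}\int_0^T\big(\xi Z_\alpha(t)+\bar\xi Z_\alpha(t)^*\big)\,dt,\qquad\xi\in\mathbb C.\tag{3.2}$$
Thus $\gamma$ is the net gain, $\nu$ the frequency shift and $S$ the noise strength. Put $S_0:=S(0,1)$.

Add the stimulated rate $\frac{\eta^2}2|(H_{\rm p})_{d1}|^2\operatorname{Re}\zeta_{d1}^{-1}$ to $w_{d1}$ and to $w_{1d}$. The stationary distribution $p^0$ of the resulting chain solves the balance condition of [1]. Let
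$$\Delta:=p^0_u-p^0_l,\qquad B:=|D_{ul}|^2\operatorname{Re}\zeta_{ul}^{-1}.$$

**Theorem 3.1 (Gain saturation).** Let $\eta$ range over a bounded set, and let $R$ be sufficiently large. For small $\lambda>0$, the limits (3.1)–(3.2) exist for $|\alpha|\le R$ and are smooth in $(\alpha,\eta)$. There is $I_{\rm s}=I_{\rm s}(\eta)\in(0,\infty]$, finite if $B\ne0$, such that
$$\lim_{\lambda\to0}\lambda^{-2}\gamma(I)=\frac{B\Delta}{1+I/I_{\rm s}}-\kappa\qquad\text{in }C^1[0,R^2].\tag{3.3}$$
For each sufficiently small $\lambda>0$, exactly one of the following holds.

1. *Below threshold:* $\gamma<0$ on $[0,R^2]$.
2. *At threshold:* $\gamma(0)=0$, $\gamma'(0)<0$, and $\gamma<0$ on $(0,R^2]$.
3. *Above threshold:* $\gamma(0)>0$, and $\gamma$ has a unique zero $I_*$. Moreover, $I_*<(R-1)^2$ and $\gamma'(I_*)<0$.

The proof is in Section 6.3. From now on, $R$ and such a $\lambda$ are **fixed**.

**Remark 3.2 (All three regimes occur).** Take $d=4$, with rates $1$ for $4\to3$ and $2\to1$, a rate $w<1$ for $3\to2$, and no other downward transitions. If $\eta(H_{\rm p})_{41}\ne0$, then $p_2^0\approx wp_3^0$ at low temperature, so $\Delta>0$. For $\kappa<B\Delta$ the system is above threshold. At $\eta=0$ and equal temperatures it is below threshold, and continuity in $\eta$ gives a threshold value in between.

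The pump can also be replaced by a hot channel on the transition $1\leftrightarrow4$. Then $\eta=0$ and (2.1) is independent of time. No Diophantine condition is needed in this case, since $\varpi$ can be chosen freely.

### 3.2 The photon statistics

In all statements below, $\varepsilon\to0$ and $t_\varepsilon$ is **any** family of times with $\varepsilon^2t_\varepsilon\to\infty$.

**Theorem 3.3 (The laser transition).** Let $\mathsf n$ be the photon number $a^*a$ at time $t_\varepsilon$. The following limits hold in distribution.

1. Below threshold, $\mathsf n$ converges to the geometric law on $\mathbb N_0$ with mean $(S_0+\gamma(0))/(2|\gamma(0)|)$.
2. At threshold, $\sqrt\varepsilon\,\mathsf n$ converges to the law on $y\ge0$ with density proportional to $\exp(-|\gamma'(0)|y^2/S_0)$.
3. Above threshold, $\sqrt\varepsilon\,(\mathsf n-I_*/\varepsilon)$ converges to the centered Gaussian law with variance $S(\sqrt{I_*},1)/(2|\gamma'(I_*)|)$.

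### 3.3 Coherence and linewidth

Assume that the system is above threshold. Define the Henry factor and the phase diffusion constant by
$$\alpha_{\rm H}:=\frac{\nu'(I_*)}{\gamma'(I_*)},\qquad\Gamma:=\frac{S(\sqrt{I_*},\,\alpha_{\rm H}-i)}{4I_*}.\tag{3.4}$$
Let $\theta(\tau)$, $\tau\in\mathbb R$, be the stationary Brownian motion on the circle with generator $\Gamma\partial_\theta^2$.

**Theorem 3.4 (Phase diffusion).** There is $\nu_1\in\mathbb R$ with the following property. Put
$$\nu_\varepsilon:=\varepsilon\nu(I_*)+\varepsilon^2\nu_1,\qquad\mathcal A(t):=e^{i\nu_\varepsilon t}U(t)^*AU(t).$$
Suppose that $\varepsilon^2(t_j-t_\varepsilon)\to\tau_j$ for $j=1,\dots,n$, and that $t_1\le\dots\le t_k\ge\dots\ge t_n$ for some $k$. Then, for any choice of adjoints,
$$\big\langle\mathcal A^{\#_1}(t_1)\cdots\mathcal A^{\#_n}(t_n)\big\rangle\longrightarrow\mathbb E\prod_{j=1}^n\big(\sqrt{I_*}\,e^{i\theta(\tau_j)}\big)^{\#_j}.$$

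These orderings include all Glauber correlation functions. The two-point function tends to $I_*e^{-\Gamma|\tau_1-\tau_2|}$. The line is therefore Lorentzian, with center $\omega_\varepsilon:=\omega+\nu_\varepsilon$ and full width $\Delta\omega:=2\varepsilon^2\Gamma$.

Let $\bar n:=I_*/\varepsilon$ and $R_{\rm sp}:=\varepsilon(S_0+\gamma(0))$. The latter is the rate of emission into the empty mode: the mean in Theorem 3.3 (1) is $R_{\rm sp}$ divided by the net loss rate.

**Corollary 3.5 (Schawlow–Townes–Henry formula).** Everywhere above threshold,
$$\Delta\omega\ \ge\ (1+\alpha_{\rm H}^2)\coth(\beta_0\omega/2)\,\frac{\kappa_{\rm cav}}{4\bar n}.$$
As $\eta$ approaches a threshold value from the lasing side,
$$\Delta\omega\ \sim\ (1+\alpha_{\rm H}^2)\,\frac{R_{\rm sp}}{2\bar n}.$$

The value $\kappa_{\rm cav}/4\bar n$ is the limit found by Wiseman [21] for Markovian models.

The state of the outgoing radiation is described by the correlation functions
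$$G^{\rm out}(t_1,\dots,t_n):=\lim_{T\to\infty}\langle U(T)^*\Phi_0(t_1)\cdots\Phi_0(t_n)U(T)\rangle .$$

**Corollary 3.6 (The beam).** If $\varepsilon^2(t_j-t_\varepsilon)\to\tau_j$, with the times in any order, then
$$G^{\rm out}(t_1,\dots,t_n)-\mathbb E\Big\langle\prod_{j=1}^n\Big(\Phi_0(t_j)+4\lambda\kappa\sqrt{I_*}\,\sin\big(\theta(\tau_j)-\omega_\varepsilon t_j\big)\Big)\Big\rangle\longrightarrow0 .$$

The emitted light is thus the thermal background displaced by a classical wave, whose amplitude does not vanish with $\varepsilon$.

## 4. The effective Fokker–Planck equation

### 4.1 Husimi measures and a priori bounds

We use the glued Araki–Wyss and Araki–Woods representations [16]. The equilibrium states are then Fock vacua for fermionic ($\ell\ge1$) and bosonic ($\ell=0$) fields $b_\ell(x)$, $x\in\mathbb R$, and
$$\Phi_\ell(t)=\int\big(k_\ell(x-t)\,b^*_\ell(x)+\overline{k_\ell(x-t)}\,b_\ell(x)\big)\,dx .$$
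At time $t$, the region $x>t$ is the incoming part of the reservoir. By convexity we may take the impurity in a pure state. The initial vector is called $\psi_0$.

Consider vectors
$$\psi_t=U(t,s_j)X_jU(s_j,s_{j-1})\cdots X_1U(s_1,0)\psi_0,\qquad0\le s_1\le\dots\le s_j\le t.\tag{4.1}$$

**Lemma 4.1 (Bound on the cavity field).** There are $R_0,C$, independent of $\lambda$ and $\eta$, such that the following holds for small $\varepsilon$. If $n$ of the insertions $X_i$ are $A^\#$ and the others are contractions acting on the impurity and the host, then
$$\|\psi_t\|\le(R_0+C\sqrt{\varepsilon n})^n .$$

The proof is in Section 6.1. We require $R\ge R_0+2$.

We call $\psi_t$ *admissible* if it is a linear combination of vectors (4.1) in which every $X_i$ is $A^\#$. The coefficients and the numbers of terms and insertions must stay bounded as $\varepsilon\to0$. The times $s_i$ are arbitrary, and $t$ always lies after the last insertion.

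Using coherent states, define
$$\operatorname{Op}(g):=\int g(\alpha)\,\big|\alpha/\sqrt\varepsilon\big\rangle\big\langle\alpha/\sqrt\varepsilon\big|\,\frac{d^2\alpha}{\pi\varepsilon},\qquad\mu_t(g):=\langle\psi_t,\operatorname{Op}(g)\psi_t\rangle .$$
The Husimi measure $\mu_t$ is positive and has constant mass. We have $\|\operatorname{Op}(g)\|\le\|g\|_\infty$, and integration by parts gives
$$\begin{aligned}A\operatorname{Op}(g)&=\operatorname{Op}(\alpha g),&A^*\operatorname{Op}(g)&=\operatorname{Op}(\bar\alpha g-\varepsilon\partial g),\\ \operatorname{Op}(g)A^*&=\operatorname{Op}(\bar\alpha g),&\operatorname{Op}(g)A&=\operatorname{Op}(\alpha g-\varepsilon\bar\partial g).\end{aligned}\tag{4.2}$$
In particular $\mu_t(I^n)=\|A^{*n}\psi_t\|^2$. Lemma 4.1 with $n=\lfloor\varepsilon^{-1/2}\rfloor$ and Markov's inequality yield
$$\mu_t\big((1+I)\mathbf 1_{|\alpha|\ge R-1}\big)\le Ce^{-c/\sqrt\varepsilon}.\tag{4.3}$$

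### 4.2 An enlarged space of observables

Let $\mathfrak k:=L^2(\mathbb R,e^{-2\delta x}dx;\mathbb C^2)$. A square-integrable element $h=(h^+,h^-)$ of $\mathfrak k$ represents the field $\int(h^+b_\ell^*+h^-b_\ell)\,dx$. Define the Hilbert spaces
$$\mathfrak Y_k:=M_d(\mathbb C)\otimes\mathcal F_-(\mathfrak k\otimes\mathbb C^m)\otimes\bigoplus_{j\le k}\mathfrak k^{\otimes_sj},$$
where $M_d(\mathbb C)$ carries the Hilbert–Schmidt norm and $\mathcal F_-$ is the antisymmetric Fock space.

Let $Y$ be an elementary tensor with square-integrable factors. We define $W_t(Y)$ as its matrix factor times the normal-ordered product of the corresponding fields, with each $h$ replaced by $h(\cdot-t)$. Thus $W_t=W_0e^{tG}$, where $G$ generates the translation of all factors. Because of the weight,
$$\|e^{tG}\|=e^{-n\delta t}\quad\text{on the sector with $n$ field factors.}\tag{4.4}$$

The operator adjoint induces a conjugation $Y\mapsto Y^*$. Wick's theorem defines products $\Phi_\ell Y$ and $Y\Phi_\ell$, with $W_t(\Phi_\ell Y)=\Phi_\ell(t)W_t(Y)$ and similarly on the right. Up to a parity sign, each product acts on $Y$ as a creation operator plus an annihilation operator. Their test vectors belong to $\mathfrak k$, because $e^{\pm\delta x}k_\ell\in L^2$. Three consequences follow.

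- For $\ell\ge1$, both products are bounded on $\mathfrak Y_k$.
- For $\ell=0$, they are bounded from $\mathfrak Y_k$ to $\mathfrak Y_{k+1}$.
- The commutator $[\Phi_0,\cdot\,]$ maps $\mathfrak Y_k$ to $\mathfrak Y_{k-1}$ and vanishes on $\mathfrak Y_0$.

**Lemma 4.2 (Uniform boundedness of the state).** For admissible $\psi_t$, the form
$$\Lambda_t(gY):=\langle\psi_t,\operatorname{Op}(g)W_t(Y)\psi_t\rangle$$
extends to $Y\in\mathfrak Y_3$, and $|\Lambda_t(gY)|\le C\|g\|_\infty\|Y\|$ at all times. The constant is uniform in $\lambda\le1$.

*Proof.* The pull-through formula reads
$$b_0(x)U(t,s)=U(t,s)b_0(x)-i\lambda\int_s^tk_0(x-r)\,U(t,r)(e^{-i\omega r}A+e^{i\omega r}A^*)U(r,s)\,dr.\tag{4.5}$$
Let $\Pi$ be the fermion parity. For $\ell\ge1$, the same formula holds for $\Pi b_\ell(x)$, with kernel $k_\ell$ and with $Q_\ell\Pi$ inserted. Moving $\Pi b_\ell(x)$ past an inserted parity only changes a sign.

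Pull $n$ annihilation operators, at most three of them bosonic, through to $\psi_0$, which they annihilate. Lemma 4.1 gives
$$\Big\|\prod_{i=1}^nb_{\ell_i}(t+x_i)\,\psi_t\Big\|\le C\prod_{i=1}^nK(x_i),\qquad K(x):=C\max_\ell\int_x^\infty|k_\ell|\le C\min(1,e^{-2\delta x}).$$
By the Cauchy–Schwarz inequality, the kernel of $\Lambda_t(g\,\cdot)$ on each sector is bounded by $C\|g\|_\infty\prod_iK(x_i)$. Since $\int K^2e^{2\delta x}dx<\infty$, its squared dual norm on the sector with $n$ fermionic factors is at most $C^{n+1}\|g\|_\infty^2/n!$. Sum over $n$. $\square$

A *symbol* is a smooth map $F(\alpha,\vartheta)$ from $\{|\alpha|<R+1\}\times\mathbb T^2$ to some $\mathfrak Y_k$. It is *regular* if it takes values in the domain of $G$ and $GF$ is also a symbol.

Let $g$ be supported in $|\alpha|\le R$, and let $k\le3$. Cut $F$ off outside a neighborhood of this disc, expand it in an absolutely convergent Fourier series in $\alpha$, and set $\vartheta=\Omega t$. This defines $\Lambda_t(gF)$, with
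$$|\Lambda_t(gF)|\le C_F\|g\|_\infty.\tag{4.6}$$
Approximation by finite-rank projections in $\mathfrak Y_k$ shows that the definition is linear in the product $gF$.

Set $J:=\lambda^2D+\lambda\Phi_0$ and $Z:=-ie^{i\vartheta_1}J$. Define
$$\mathcal M(\alpha,\vartheta):=G+i\Big[H_{\rm at}+\lambda^2\eta\cos\vartheta_2\,H_{\rm p}+\lambda\sum_{\ell\ge1}Q_\ell\Phi_\ell,\ \cdot\ \Big]+[\alpha Z^*-\bar\alpha Z,\ \cdot\ ],$$
$$\mathcal L_0:=\Omega\cdot\partial_\vartheta+\mathcal M,\qquad\mathcal L_1F:=Z\,\partial F+(\bar\partial F)Z^* .$$
By (2.2) and (4.2), we have the *exact* equation
$$\frac d{dt}\Lambda_t(F)=\Lambda_t\big((\mathcal L_0+\varepsilon\mathcal L_1)F\big).\tag{4.7}$$
It holds first for elementary tensors with $C_c^\infty$ factors, which span a core of $G$. By Lemma 4.2, its integrated form extends to finite sums of regular $\mathfrak Y_2$-valued symbols multiplied by smooth functions supported in the disc. It also holds for constants.

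The same argument applies to the classically driven system, which we now consider for all $|\alpha|\le R+1$. Its functional $\Lambda^\alpha_t$ is uniformly bounded and obeys (4.7) with $\varepsilon=0$. Define $\mathcal U(\vartheta;s)$ by the Dyson series for
$$\partial_s\mathcal U(\vartheta;s)=\mathcal U(\vartheta;s)\,\mathcal M(\alpha,\vartheta+\Omega s),\qquad\mathcal U(\vartheta;0)=1 .$$
Write $Y(t):=U_\alpha(t)^*W_t(Y)U_\alpha(t)$. Iterating Duhamel's formula gives
$$\langle X(s)^*\,Y(t)\rangle=\Lambda_s^\alpha\big(X^*\,\mathcal U(\Omega s;t-s)Y\big),\qquad s\le t,\tag{4.8}$$
for $X$ in the span of $1$ and $J$. The insertion of $J(s)$ is harmless in the proof of Lemma 4.2. Its commutator with $b_0(t+x)$ is $\lambda k_0(x+t-s)$, which obeys the required weighted $L^2$ bound.

### 4.3 Elimination of the fast variables

Note that $\mathcal M1=0$, so $\mathcal U$ acts on the quotient $\mathfrak Y_k/\mathbb C1$.

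**Lemma 4.3 (Loss of memory).** For small $\lambda$, the norm of $\mathcal U(\vartheta;s)$ on $\mathfrak Y_k/\mathbb C1$ is at most $Ce^{-c\lambda^2s}$, uniformly in $|\alpha|\le R+1$ and $\vartheta$. For $k=0$, the constants do not depend on $\lambda$.

The proof is in Section 6.2.

**Lemma 4.4 (Poisson equation).** For every $\mathfrak Y_k$-valued symbol $F$, $k\le2$, there are a unique smooth function $\mathsf M[F](\alpha)$ and a unique regular $\mathfrak Y_k$-valued symbol $\mathcal RF$ such that
$$\mathcal L_0\mathcal RF=\mathsf M[F]-F,\qquad\mathsf M[\mathcal RF]=0 .$$
Moreover,
$$\int_0^T\Lambda_t^\alpha(F)\,dt=T\,\mathsf M[F](\alpha)+O(1).\tag{4.9}$$

*Proof.* In the quotient space, put
$$Y:=\int_0^\infty\mathcal U(\vartheta;s)F(\alpha,\vartheta+\Omega s)\,ds .$$
The derivatives of $\mathcal M$ in $(\alpha,\vartheta)$ are bounded and annihilate $1$. By Duhamel's formula and Lemma 4.3, all derivatives of the integrand decay exponentially. Thus $Y$ is smooth.

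Differentiate $\mathcal U(\vartheta;s)Y(\alpha,\vartheta+\Omega s)$ at $s=0$. This shows that $Y$ lies in the domain of $G$ and that $\mathcal L_0Y=-F$ in the quotient. In particular, $GY$ is smooth.

Choose the representative of $Y$ orthogonal to $1$. Then $\mathcal L_0Y+F$ is a smooth scalar function $h(\alpha,\vartheta)$. Let $\mathsf M[F]$ be its average over $\mathbb T^2$. By the Diophantine condition, $\Omega\cdot\partial_\vartheta\tilde h=\mathsf M[F]-h$ has a smooth solution. Then $Y+\tilde h$ solves the first equation, and subtracting its mean gives the second.

Integrating (4.7) with $\varepsilon=0$ gives (4.9), which determines $\mathsf M[F]$. Finally, Lemma 4.3 shows that an element of $\ker\mathcal L_0$ is scalar. It is then independent of $\vartheta$, which proves uniqueness. $\square$

By uniqueness, $\mathsf M$ and $\mathcal R$ commute with adjoints, with multiplication by functions of $\alpha$, and with the rotations $(\alpha,\vartheta_1)\mapsto(e^{i\phi}\alpha,\vartheta_1+\phi)$. Smoothness in $\eta$ follows in the same way as smoothness in $\alpha$. For scalar $f(\alpha)$, set
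$$K_1f:=\mathsf M[\mathcal L_1f],\qquad K_2f:=\mathsf M[\mathcal L_1\mathcal R\mathcal L_1f].$$
These are real, rotation-invariant differential operators of orders one and two. Both annihilate constants.

**Theorem 4.5 (Fokker–Planck equation at all times).** Let $f(\tau,\alpha)$ be smooth, with $\alpha$-gradient supported in $|\alpha|\le R$. Let $|f|_j(\tau)$ be the largest supremum over $\alpha$ of those derivatives of order at most $j$ that contain an $\alpha$-derivative. For admissible vectors and $s\le t$,
$$\mu_t(f(\varepsilon t))-\mu_s(f(\varepsilon s))=\int_s^t\mu_r\big((\varepsilon\partial_\tau+\varepsilon K_1+\varepsilon^2K_2)f(\varepsilon r)\big)\,dr+\mathcal E,$$
where
$$|\mathcal E|\le C\sum_{r=s,t}\big(\varepsilon|f|_1+\varepsilon^2|f|_2\big)(\varepsilon r)+C\varepsilon^3\int_s^t|f|_3(\varepsilon r)\,dr .$$

*Proof.* Let $F_1:=\mathcal R\mathcal L_1f$ and $F_2:=\mathcal R(\partial_\tau+\mathcal L_1)F_1$. They take values in $\mathfrak Y_1$ and $\mathfrak Y_2$, respectively. Since $\mathcal L_0f=0$ and $\mathsf M[\partial_\tau F_1]=0$,
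$$(\mathcal L_0+\varepsilon\partial_\tau+\varepsilon\mathcal L_1)(f+\varepsilon F_1+\varepsilon^2F_2)=(\varepsilon\partial_\tau+\varepsilon K_1+\varepsilon^2K_2)f+\varepsilon^3(\partial_\tau+\mathcal L_1)F_2 .$$
Each of $F_1$, $F_2$ and $(\partial_\tau+\mathcal L_1)F_2$ is a finite sum of fixed symbols multiplied by derivatives of $f$. These derivatives are counted in $|f|_1$, $|f|_2$ and $|f|_3$, respectively. Integrate (4.7) and apply (4.6). $\square$

### 4.4 Identification of the coefficients

**Lemma 4.6 (Green–Kubo formulas).** The limits (3.1)–(3.2) exist and are smooth, and $K_1=v\partial+\bar v\bar\partial$. For real $f$ and smooth $\varphi$,
$$K_2\varphi(f)=\varphi'(f)K_2f+\varphi''(f)\,\Sigma(\alpha,\partial f),$$
where
$$\Sigma(\alpha,\xi)=S(\alpha,\xi)-\gamma|\xi|^2-2\operatorname{Re}(\xi\alpha)\operatorname{Re}\big(\xi\alpha(\gamma'-i\nu')\big).\tag{4.10}$$
Furthermore,
$$S(\alpha,\xi)\ge\lambda^2\kappa\coth(\beta_0\omega/2)\,|\xi|^2,\qquad\sigma:=\Sigma(0,1)=S_0-\gamma(0)>0.\tag{4.11}$$

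*Proof.* By (4.9), $v=\mathsf M[Z]$. This gives $K_1$. Rotation covariance gives the form (3.1), with smooth $\gamma$ and $\nu$.

Let $X$ be a linear combination of $Z$ and $Z^*$, minus its mean. By the Poisson equation,
$$\int_s^T\langle X(s)^*X(t)\rangle\,dt=\Lambda_s^\alpha(X^*\mathcal RX)-\langle X(s)^*(\mathcal RX)(T)\rangle .$$
By (4.8) and Lemma 4.3, the last expectation equals $\Lambda_s^\alpha(X^*)\Lambda_T^\alpha(\mathcal RX)+O(e^{-c(T-s)})$. Its integral over $s\in[0,T]$ is bounded, by (4.9). Integrating in $s$ and taking twice the real part, we obtain
$$\lim_{T\to\infty}\frac1T\Big\|\int_0^TX(t)\psi_0\,dt\Big\|^2=\mathsf M\big[X^*\mathcal RX+(\mathcal RX^*)X\big].\tag{4.12}$$
Put $Z_\xi:=\xi Z+\bar\xi Z^*$ and $Y:=\mathcal RZ_\xi$. Then (4.12) gives $S=\frac12\mathsf M[Z_\xi Y+YZ_\xi]$. From the definition of $K_2$,
$$\Sigma=\mathsf M[\xi ZY+\bar\xi YZ^*]=S+\tfrac12\mathsf M\big[[\xi Z-\bar\xi Z^*,Y]\big].$$

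Let $\nabla_\xi:=\bar\xi\partial+\xi\bar\partial$, with $\xi$ fixed. Differentiate the Poisson equation and use $\mathsf M\mathcal L_0=0$. This gives the response formula
$$\nabla_\xi\mathsf M[F]=\mathsf M\big[\nabla_\xi F+(\nabla_\xi\mathcal M)\mathcal RF\big],\qquad\nabla_\xi\mathcal M=[\bar\xi Z^*-\xi Z,\ \cdot\ ].\tag{4.13}$$
Taking $F=Z_\xi$, we find $\Sigma=S-\operatorname{Re}(\xi\nabla_\xi v)$, which is (4.10).

In the classically driven system, the exterior field is independent of the impurity and is only displaced by a number. The variances of the two parts of $Z$ therefore add. The field contributes $\frac12\lambda^2(\hat c_0(\omega)+\hat c_0(-\omega))|\xi|^2$ to $S$, which proves the first bound in (4.11).

At $\alpha=0$, rotation invariance gives $\sigma=\mathsf M[Z\mathcal RZ^*+(\mathcal RZ)Z^*]$. By (4.12) with $X=Z^*$, this is at least the field contribution $\lambda^2\hat c_0(\omega)>0$. $\square$

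## 5. Large-time behavior of the cavity field

### 5.1 Proof of Theorem 3.3

Here $\psi_t=U(t)\psi_0$. On radial functions, Lemma 4.6 gives
$$K_1\varphi(I)=2I\gamma(I)\varphi',\qquad K_2\varphi(I)=I\varsigma(I)\varphi''+\rho(I)\varphi'.\tag{5.1}$$
The coefficients $\varsigma(I):=\Sigma(\sqrt I,1)$ and $\rho:=K_2I$ are smooth, and $\varsigma(0)=\rho(0)=\sigma$.

Fix a small $p\in(0,1/3)$. In the three regimes we use the following variables, relaxation rates $r_\varepsilon$ and Lyapunov functions $V$.

| Regime | Variable | $r_\varepsilon$ | $V$ |
|---|---|---|---|
| below threshold | $z=\varepsilon^{-1/2}\alpha$ | $\varepsilon$ | $(1+I/\varepsilon)^p$ |
| at threshold | $z=\varepsilon^{-1/4}\alpha$ | $\varepsilon^{3/2}$ | $(1+I/\sqrt\varepsilon)^p$ |
| above threshold | $y=\varepsilon^{-1/2}(I-I_*)$ | $\varepsilon$ | $(1+y^2)^{p/2}(I+\varepsilon)^{-p}$ |

**Lemma 5.1 (Tightness).** For all $t\ge\varepsilon^{-2}$, we have $\mu_t(V\mathbf 1_{|\alpha|\le R-1})\le C$.

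*Proof.* We first show that, on the disc,
$$(\varepsilon K_1+\varepsilon^2K_2)V\le r_\varepsilon(C-cV).\tag{5.2}$$
Below threshold $\gamma\le-c$, and at threshold $\gamma\le-cI$. By (5.1), the left side is bounded in these two cases by
$$r_\varepsilon V\,\frac{C-c|z|^2}{1+|z|^2}\qquad\text{and}\qquad r_\varepsilon V\,\frac{C-c|z|^4}{1+|z|^2},$$
respectively. Each bound implies (5.2).

Above threshold, consider first $I\le I_0$, with $I_0$ small. By (5.1),
$$\frac{(K_1+\varepsilon K_2)V}V=-\frac p{I+\varepsilon}\Big(2\gamma(I)I+\sigma\varepsilon\,\frac{\varepsilon-pI}{I+\varepsilon}\Big)+O(I+\varepsilon).$$
Choose $p\sigma<\gamma(0)$. Since $\sigma>0$, the bracket is at least $c(I+\varepsilon)$. The whole expression is therefore at most $-c$ if $I_0$ is small enough. This is the step in which vacuum fluctuations start the laser.

For $I\ge I_0$, we have $\varepsilon|K_2V|\le CV/(1+y^2)$ and
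$$\frac{K_1V}V=2pI\gamma(I)\Big(\frac{I-I_*}{(I-I_*)^2+\varepsilon}-\frac1{I+\varepsilon}\Big).$$
Because $\gamma(I)/(I-I_*)\le-c$, this is at most $-c$ once $|y|$ exceeds a constant. For bounded $y$, both $V$ and $(K_1+\varepsilon K_2)V$ are bounded. This proves (5.2).

Cut $V$ off smoothly between $|\alpha|=R-1$ and $|\alpha|=R$. By (4.3), the resulting error in (5.2) has negligible expectation. In the three regimes, $|V|_j$ is at most $C\varepsilon^{-j/2}$, $C\varepsilon^{-j/4}$ and $C\varepsilon^{-(j+3p)/2}$, respectively. In each case
$$\varepsilon|V|_1+\varepsilon^2|V|_2+r_\varepsilon^{-1}\varepsilon^3|V|_3\longrightarrow0 .$$
Apply Theorem 4.5 on $[0,t]$ to $f(\varepsilon r)=e^{cr_\varepsilon(r-t)}V$. We get $\mu_t(V)\le C+e^{-cr_\varepsilon t}\|V\|_\infty$, which proves the lemma. $\square$

We now identify the limit. Let $m^\varepsilon_s$, $s\le0$, be the law of the rescaled variable under $\mu_{t_\varepsilon+s/r_\varepsilon}$. In the first two regimes, average this law over rotations. By Lemma 5.1 and (4.3), the laws are tight.

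Apply Theorem 4.5 to $C_c^\infty$ functions of the rescaled variable, taken radial in the first two regimes. On bounded $s$-intervals the errors tend to zero, and the curves $m^\varepsilon_s$ are asymptotically equicontinuous. Thus every sequence has a subsequence converging to a tight curve of probability measures $(m_s)_{s\le0}$. By (5.1), this curve solves the forward equation for the generator
$$\sigma\partial_z\bar\partial_z+\gamma(0)(z\partial_z+\bar z\bar\partial_z),\qquad\sigma\partial_z\bar\partial_z+\gamma'(0)|z|^2(z\partial_z+\bar z\bar\partial_z),$$
$$\text{or}\qquad I_*\varsigma(I_*)\partial_y^2+2I_*\gamma'(I_*)\,y\partial_y,$$
according to the regime. By (4.10), $\varsigma(I_*)=S(\sqrt{I_*},1)+2I_*|\gamma'(I_*)|$.

Each of these diffusions has constant non-degenerate noise and a convex confining potential. Its martingale problem is well posed, and its transition probabilities $P_T$ converge to the invariant law, locally uniformly in the starting point. Well-posedness on $C_c^\infty$ implies uniqueness of probability solutions of the forward equation [22, Section 4.9]. Hence $m_0=m_{-T}P_T$ for all $T$. By tightness, $m_0$ is the invariant law. Explicitly:

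- Below threshold, $I/\varepsilon$ becomes exponential with mean $\sigma/(2|\gamma(0)|)$.
- At threshold, $I/\sqrt\varepsilon$ has limiting density proportional to $e^{-|\gamma'(0)|y^2/S_0}$ on $y\ge0$.
- Above threshold, $y$ becomes Gaussian with variance $I_*+S(\sqrt{I_*},1)/(2|\gamma'(I_*)|)$.

It remains to pass to the photon number. The Husimi law of $I/\varepsilon$ is that of a sum of $\mathsf n+1$ independent standard exponential variables. In particular,
$$\mathbb E\,e^{-sI/\varepsilon}=\mathbb E\,(1+s)^{-\mathsf n-1},$$
which gives (1). At threshold, $I/\sqrt\varepsilon-\sqrt\varepsilon\,\mathsf n\to0$ in probability, which gives (2).

Above threshold, $\varepsilon\mathsf n\to I_*$ in probability. By the central limit theorem conditionally on $\mathsf n$, the variable $y$ equals $\sqrt\varepsilon(\mathsf n-I_*/\varepsilon)$ plus an asymptotically independent Gaussian of variance $I_*$. Dividing characteristic functions gives (3). $\square$

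### 5.2 Proof of Theorem 3.4

Call a family of admissible vectors *concentrated* at times $s=s_\varepsilon$ if $\mu_s$ has vanishing mass outside every neighborhood of the circle $I=I_*$. By Lemma 5.1 and (4.3), $U(s)\psi_0$ is concentrated whenever $s\ge\varepsilon^{-2}$.

Introduce the isochronal phase
$$\Theta(\alpha):=\arg\alpha+\int_{I_*}^I\frac{\nu(I')-\nu(I_*)}{2I'\gamma(I')}\,dI' .$$
It is smooth modulo $2\pi$ for $0<I\le R^2$, and $K_1\Theta=-\nu(I_*)$. On the circle, $\alpha\,\partial\Theta=(\alpha_{\rm H}-i)/2$. With $\xi=\partial\Theta$, the last two terms of (4.10) vanish there, and so
$$\Sigma(\alpha,\partial\Theta)=\Gamma\qquad\text{on the circle.}$$
By rotation invariance, $K_2\Theta$ is constant on the circle. We call this constant $-\nu_1$.

**Lemma 5.2 (Propagation of the phase).** Suppose that the vectors are concentrated at $s$, and that $s\le t\le s+C\varepsilon^{-2}$. Then they are concentrated at $t$. For each $k\in\mathbb Z$, the coefficients $\hat\mu_t(k):=e^{ik\nu_\varepsilon t}\mu_t(e^{ik\arg\alpha})$ satisfy
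$$\hat\mu_t(k)=e^{-k^2\Gamma\varepsilon^2(t-s)}\hat\mu_s(k)+o(1).\tag{5.3}$$

*Proof.* Let $\chi(I)$ be smooth, compactly supported in $(0,R^2)$ and equal to $1$ near $I_*$. Take it non-decreasing below $I_*$ and non-increasing above. Then $K_1\chi\ge0$, and Theorem 4.5 gives
$$\mu_t(\chi)-\mu_s(\chi)=\varepsilon\int_s^t\mu_r(K_1\chi)\,dr+\varepsilon^2\int_s^t\mu_r(K_2\chi)\,dr+O(\varepsilon).\tag{5.4}$$
Choose a second function $\tilde\chi$ of this kind with $K_1\tilde\chi\ge c$ on $\operatorname{supp}\nabla\chi$. Equation (5.4) for $\tilde\chi$ implies
$$\int_s^t\mu_r(\operatorname{supp}\nabla\chi)\,dr\le C/\varepsilon .$$
Thus the $K_2$-term in (5.4) is $O(\varepsilon)$. Since $\mu_s(\chi)$ is the total mass up to $o(1)$, it follows that
$$\mu_t(1-\chi)\to0,\qquad\varepsilon\int_s^t\mu_r(K_1\chi)\,dr\to0,\tag{5.5}$$
uniformly in the allowed $t$. The support of $\chi$ can be arbitrarily narrow, so concentration persists.

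Now apply Theorem 4.5 to
$$f(\varepsilon r,\alpha):=\chi\,e^{ik\Theta}\exp\big(ik\nu_\varepsilon r+k^2\Gamma\varepsilon^2(r-s)\big).$$
Its derivatives in $(\tau,\alpha)$ are bounded on the time interval, so $\mathcal E=O(\varepsilon)$. By the choice of $\Theta$ and $\nu_1$,
$$|(\varepsilon\partial_\tau+\varepsilon K_1+\varepsilon^2K_2)f|\le C\varepsilon K_1\chi+C\varepsilon^2h,$$
where $h$ is a fixed bounded continuous function vanishing on the circle. The time integrals of both terms tend to zero, by (5.5). Since $\Theta=\arg\alpha$ on the circle, (5.3) follows. $\square$

For fixed $T$, apply the lemma to $U(t)\psi_0$ on $[t-T\varepsilon^{-2},t]$, and then let $T\to\infty$. This shows that
$$\hat\mu_t(k)\to\delta_{k,0}\qquad\text{whenever }\varepsilon^2t\to\infty.\tag{5.6}$$

By the ordering of the times, the correlation function in Theorem 3.4 is the scalar product of two admissible vectors $\psi'_t$ and $\psi_t$. Passing to a subsequence, we may fix the chronological order of all insertions. We follow the complex measure $g\mapsto\langle\psi_t',\operatorname{Op}(g)\psi_t\rangle$ through them.

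Before the first insertion, its coefficients are given by (5.6). Between insertions, (5.3) applies by polarization.

By (4.2), an insertion multiplies the measure by $\alpha$ or $\bar\alpha$, up to $O(\varepsilon)$ on $C_c^\infty$ test functions. It also preserves concentration of the vector concerned. Indeed, for smooth $g$ with bounded derivatives, $(A^\#)^*\operatorname{Op}(g)A^\#$ has a symbol supported in $\operatorname{supp}g$ and bounded by $C(1+I)$, and (4.3) controls the tails.

Hence a factor $\mathcal A$ replaces $\hat\mu(k)$ by $\sqrt{I_*}\,\hat\mu(k+1)+o(1)$, and a factor $\mathcal A^*$ replaces it by $\sqrt{I_*}\,\hat\mu(k-1)+o(1)$. By the Markov property, the quantities
$$\mathbb E\Big[e^{ik\theta(\tau)}\prod_{j\text{ already inserted}}\big(\sqrt{I_*}\,e^{i\theta(\tau_j)}\big)^{\#_j}\Big]$$
obey the same recursion with the same initial values. Take $k=0$ after the last insertion. $\square$

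### 5.3 Proofs of the corollaries

The inequality in Corollary 3.5 follows from (3.4) and (4.11). As $\eta$ approaches threshold, $I_*\to0$ and $\gamma(0)\to0$. Rotation invariance gives $S(0,\xi)=S_0|\xi|^2$. Hence $4I_*\Gamma/(1+\alpha_{\rm H}^2)\to S_0$, which is the second assertion.

For Corollary 3.6, Wick's theorem reduces the claim to normal-ordered products. Write $q(s):=U(s)^*(e^{-i\omega s}A+e^{i\omega s}A^*)U(s)$. By (4.5), the annihilation part of $\Phi_0(t_j)$ inserts
$$-i\lambda\int_0^Tc_0(t_j-s)\,q(s)\,ds$$
into a time-ordered product on the right. The creation part inserts the adjoint expression into an anti-time-ordered product on the left.

These products have the ordering of Theorem 3.4, and their expectations are uniformly bounded by Lemma 4.1. Since $c_0$ is integrable, the limit $T\to\infty$ exists. By dominated convergence, we may replace $q(s)$ with $2\sqrt{I_*}\cos(\theta(\tau_j)-\omega_\varepsilon s)$ under $\mathbb E$, up to $o(1)$.

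The two kernels add up to $-\lambda\mathfrak r(t_j-s)$, where
$$\mathfrak r(t):=i\big(c_0(t)-c_0(-t)\big),\qquad\int\mathfrak r(t)e^{i\omega t}\,dt=2i\kappa.\tag{5.7}$$
The $s$-integration therefore gives $4\lambda\kappa\sqrt{I_*}\sin(\theta(\tau_j)-\omega_\varepsilon t_j)+o(1)$. $\square$

## 6. Appendix

### 6.1 Proof of Lemma 4.1

Consider first the cavity and the exterior field alone, and put $\varepsilon':=\varepsilon\lambda^2$. Eliminating the field from the linear Heisenberg equations gives
$$\dot a(t)=-i\omega a(t)+i\varepsilon'\int_0^t\mathfrak r(t-s)(a+a^*)(s)\,ds-i\sqrt{\varepsilon'}\,\Phi_0(t).$$
The Laplace transform of the system for $(a,a^*)$ has determinant $z^2+\omega^2-2\varepsilon'\omega\tilde{\mathfrak r}(z)$. The transform $\tilde{\mathfrak r}$ is bounded and analytic on $\operatorname{Re}z\ge-\delta$. For small $\varepsilon'$, the determinant has exactly two zeros there. They are simple and close to $\pm i\omega$. By (5.7), their real part is $-\varepsilon'\kappa+O(\varepsilon'^2)$.

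On the line $\operatorname{Re}z=-\delta$, the resolvent differs from the free one by $O(\varepsilon'|z|^{-2})$. Shifting the inversion contour to this line bounds the fundamental matrix by $Ce^{-3\varepsilon'\kappa t/4}$. Variation of constants and the decay of $c_0$ then give
$$|\langle A_0^\#(t)A_0^\#(s)\rangle|\le C_0\,\varepsilon\,e^{-\varepsilon'\kappa|t-s|/2}.\tag{6.1}$$
Here $A_0(t)$ is the evolution of $A$ in this linear system. The constant $C_0$ depends only on $\omega$ and $c_0$.

Pass to the interaction picture with respect to the linear system. The only remaining term containing bosons is $\lambda^2D(e^{-i\omega t}A_0(t)+\text{h.c.})$. The number $\|\psi_t\|^2$ is now the expectation of a product of $2n$ linear Bose fields $A_0^\#$, contractions commuting with these fields, and propagators covering $[0,t]$ twice.

Let $M_j$ be the supremum of the moduli of all such expectations with $j$ fields, with arbitrary insertions on both time branches. Then $M_0\le1$.

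Split one field into its annihilation and creation parts. Move the first to the right and the second to the left, until they meet the vacuum. The commutator with another field is at most $C_0\varepsilon$. A commutator with a propagator inserts $D$. By (6.1), the total weight of these insertions is at most
$$2\lambda^2\|D\|\int_{\mathbb R}2C_0\varepsilon\,e^{-\varepsilon'\kappa|r|/2}\,dr=16C_0\|D\|/\kappa=:R_0 .$$
Thus $M_j\le R_0M_{j-1}+(j-1)C_0\varepsilon M_{j-2}$. By induction, $M_j\le(R_0+\sqrt{C_0\varepsilon j})^j$. Take $j=2n$. $\square$

### 6.2 Proof of Lemma 4.3

On $\mathfrak Y_0$, write
$$\mathcal M=G+L+\lambda\mathcal B+\lambda^2\mathcal V,$$
where $L:=i[H_{\rm at},\cdot\,]$, $\mathcal B:=i\sum_{\ell\ge1}[Q_\ell\Phi_\ell,\cdot\,]$ and
$$\mathcal V(\vartheta):=i\big[\eta\cos\vartheta_2\,H_{\rm p}+2\operatorname{Re}(\alpha e^{-i\vartheta_1})D,\ \cdot\ \big].$$
Let $P$ be the projection onto $M_d(\mathbb C)$. Then $P\mathcal BP=0$, and the other terms commute with $P$.

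By (4.4), the propagator $\mathcal U^\perp(r,s)$ generated by $P^\perp\mathcal MP^\perp$ on $\operatorname{ran}P^\perp$ satisfies
$$\mathcal U^\perp(r,s)=e^{(s-r)(G+L)}P^\perp+O(\lambda e^{-\delta(s-r)/2}).$$
Duhamel's formula gives
$$\mathcal U(s)P^\perp=\mathcal U^\perp(0,s)+\lambda\int_0^s\mathcal U(r)P\mathcal B\,\mathcal U^\perp(r,s)\,dr.\tag{6.2}$$
Insert this into the differential equation for $X(s):=\mathcal U(s)Pe^{-sL}$. We first obtain
$$\|X'(s)\|\le C\lambda^2\sup_{r\le s}\|X(r)\|+C\lambda e^{-\delta s/2}.$$
For fixed $T$, Gronwall's inequality bounds $X$ on $[0,T/\lambda^2]$. The same estimate lets us replace $X(r)$ by $X(s)$ in the memory integral. The result is
$$X'(s)=\lambda^2X(s)\mathcal K(s)+O_T(\lambda^3+\lambda e^{-\delta s/2}),$$
where
$$\mathcal K(s):=e^{sL}\Big(\mathcal V(\vartheta+\Omega s)+\int_0^\infty e^{-rL}P\mathcal Be^{r(G+L)}\mathcal BP\,dr\Big)e^{-sL}.$$

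The function $\mathcal K$ is a trigonometric polynomial with a fixed set of frequencies. Its time average $\mathfrak L_{\alpha,\vartheta}$ is the Heisenberg Davies generator plus $i[\bar V,\cdot\,]$. By Assumption 2,
$$\bar V=\tfrac\eta2e^{-i\vartheta_2}(H_{\rm p})_{d1}|d\rangle\langle1|+\alpha e^{-i\vartheta_1}D_{ul}|u\rangle\langle l|+\text{h.c.}\tag{6.3}$$
The difference $\mathcal K-\mathfrak L_{\alpha,\vartheta}$ has a bounded primitive. Integration by parts, Gronwall's inequality and (6.2) give
$$\mathcal U(\vartheta;T/\lambda^2)=e^{T\mathfrak L_{\alpha,\vartheta}}e^{TL/\lambda^2}P+O_T(\lambda).\tag{6.4}$$

Spohn's theorem [19] states that a Lindblad semigroup on $M_d(\mathbb C)$ relaxes to a unique state if its jump operators span a self-adjoint space with trivial commutant. The Hamiltonian part is arbitrary. Here the jump operators are real diagonal matrices and the $|j\rangle\langle k|$ with $w_{jk}>0$. The hypothesis follows from Assumption 3 and the relation $\hat c_\ell(-E)=e^{-\beta_\ell E}\hat c_\ell(E)$.

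By compactness in $(\alpha,\vartheta,\eta)$, the norm of $e^{T\mathfrak L_{\alpha,\vartheta}}$ modulo $\mathbb C1$ is at most $Ce^{-cT}$. Choose $T$ large and then $\lambda$ small. The quotient norm of (6.4) is then at most $1/2$. The cocycle property proves the lemma for $k=0$. It also shows that $\mathcal U$ is bounded on $\mathfrak Y_0$, because the successive increments along $1$ decrease geometrically.

For $k\ge1$, the subspace $\mathfrak Y_{k-1}$ is invariant. On $\mathfrak Y_k/\mathfrak Y_{k-1}$, the evolution is $\mathcal U|_{\mathfrak Y_0}$ tensored with $k$ translations, and it has norm at most $Ce^{-k\delta s}$. The off-diagonal part of $\mathcal M$ is bounded. Duhamel's formula and induction on $k$ complete the proof. $\square$

### 6.3 Proof of Theorem 3.1

Existence and smoothness were proved in Section 4, which does not use Theorem 3.1. In the classically driven system, the field $\Phi_0(t)$ is displaced by $-2\lambda\int_0^t\mathfrak r(t-s)\operatorname{Re}(\alpha e^{-i\omega s})\,ds$. By (5.7),
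$$\lambda^{-2}v(\alpha)=-(\kappa+i\kappa')\alpha-i\,\mathsf M[e^{i\vartheta_1}D],\tag{6.5}$$
where $\kappa'\in\mathbb R$ does not depend on $\lambda$.

Let $\varrho_\vartheta$ be the stationary state of $\mathfrak L_{\alpha,\vartheta}$. The pairs $\{1,d\}$ and $\{l,u\}$ are disjoint. Therefore the span of the populations and of the coherences within these two pairs is invariant, and it contains $\varrho_\vartheta$.

Write $p_j$ for the populations of $\varrho_\vartheta$. Stationarity of the coherence gives
$$(\varrho_\vartheta)_{ul}=i\alpha e^{-i\vartheta_1}D_{ul}\,(p_u-p_l)/\zeta_{ul},$$
and the entry $(d,1)$ is analogous. Let $\mathsf W$ be the rate matrix defining $p^0$, and let $e_j$ be the coordinate vectors. The population equations become
$$\mathsf Wp=2BI(p_u-p_l)(e_u-e_l).$$

Let $h$ solve $\mathsf Wh=e_l-e_u$ with $\sum_jh_j=0$. Then $p=p^0-2BI(p_u-p_l)h$. The function $h_j/p^0_j$ is non-constant and has $p^0$-mean zero. By the maximum principle for the time-reversed chain, it is maximal at $u$ and minimal at $l$. Hence $h_u>0>h_l$, and
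$$p_u-p_l=\frac\Delta{1+I/I_{\rm s}},\qquad I_{\rm s}^{-1}:=2B(h_u-h_l).$$

Take $s=T/\lambda^2$. Equations (4.8) and (6.4) give
$$\Lambda_t^\alpha(D)=\operatorname{Tr}\big(\varrho_{\Omega(t-s)}\,e^{sL}D\big)+O(e^{-cT})+O_T(\lambda),$$
uniformly in $t\ge s$. Multiply by $e^{i\omega t}$ and average over $t$. Only the entry $(u,l)$ of $\varrho$ survives. Letting $\lambda\to0$ and then $T\to\infty$, we find
$$-i\,\mathsf M[e^{i\vartheta_1}D]\longrightarrow\alpha\,\frac{|D_{ul}|^2}{\zeta_{ul}}\,\frac\Delta{1+I/I_{\rm s}}\tag{6.6}$$
uniformly in $\alpha$ and $\eta$.

Derivatives converge as well. On $\mathfrak Y_0$, the operator $\nabla_\xi\mathcal M$ is $O(\lambda^2)$ and annihilates $1$. By Lemma 4.3 and Duhamel's formula, the $\alpha$-derivatives of $\mathcal RF$ modulo $\mathbb C1$, up to any fixed order, are bounded by $C\lambda^{-2}$ times those of $F$. The mean $\mathsf M$ is bounded uniformly in $\lambda$, by (4.9). Iterating (4.13) therefore bounds all derivatives of the left side of (6.6) uniformly in $\lambda$. Thus (6.6) holds in $C^\infty$, and (6.5) gives (3.3).

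Choose $R$ so large that the limit in (3.3) is negative for $I\ge(R-1)^2$. At any zero of this limit we have $B\Delta>0$, so its derivative there is strictly negative. By $C^1$ convergence and compactness, for small $\lambda$ the function $\gamma$ is negative on $[(R-1)^2,R^2]$ and has strictly negative derivative at each of its zeros. The three alternatives follow. $\square$
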